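\documentclass[a4paper,12pt]{article}
\usepackage[hdivide={*,15.5cm,*},vdivide={*,24cm,*}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\klk}{,\ldots,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Degeneracy loci and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $(p\times s)$-matrix of polynomial functions on a smooth
quasi-affine variety of dimension $r\le s-p$. Bank, Giusti, Heintz,
Lecerf, Matera and Solern\'o proved that the last of the $r$ generic
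degeneracy loci of $F$ can be computed in time quadratic in an
intrinsic degree. We give a short proof of their theorem. After one
random row is appended, Cramer's rule describes the whole chain of
degeneracy loci by a single reduced regular sequence, on a single open
set which contains the last locus. One call to the unmodified Kronecker
solver then gives the result.
\end{abstract}

\section{Introduction}

Let $V\subseteq\C^n$ be a smooth quasi-affine variety of dimension $r$,
given by a reduced regular sequence and an inequation, and let $F$ be a
polynomial $(p\times s)$-matrix with $s\ge p+r$. A generic constant
matrix $a$ determines degeneracy loci
$W(a_1)\supseteq\cdots\supseteq W(a_r)$ in the part $W$ of $V$ where $F$
has rank $p$. When $F$ is the Jacobian of the equations of $V$, these
are the polar varieties used in real equation solving.

The main result of Bank, Giusti, Heintz, Lecerf, Matera and
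Solern\'o~\cite[Theorem~18]{BGHLMS} states that a probabilistic
algorithm computes the finite set $W(a_r)$ in time
$L(snd)^{O(1)}\delta^2$. Here $L$ is the circuit size of the input
polynomials, $d$ bounds their degrees, and $\delta$ bounds the degrees
of the loci $W(a_i)$ and of the partial intersections leading to $V$.

\subsection{Contributions}

We give a simpler proof of this result. The Kronecker solver of Giusti,
Lecerf and Salvy~\cite{GLS} has a cost of the required shape, but it
applies to a chain of varieties obtained by adding one equation at a
time. The difficulty is that the chain of degeneracy loci is not
presented in this way. Its usual local equations, which come from the
Exchange Lemma of~\cite{BGHM01}, are the minors bordering a pivot minor.
Both the pivot and the equations change with $i$.

The proof in~\cite{BGHLMS} therefore reassembles the subroutines of the
solver into a new algorithm. It covers $W$ by $r+1$ charts obtained from
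a hitting sequence, and shows that the pivots vanish on no component of
the loci. In each chart and for each $i$ it lifts a curve, intersects it
with a hypersurface, discards extraneous points and changes the lifting
system. Finally it merges the results of the charts.

We show that none of these steps is needed. Remove one row $v$ from $a$,
and complete $F$ and the remaining rows to a square matrix by a random
row. Where this matrix is invertible, its rows form a basis of $\C^s$,
and $W(a_i)$ is the set where \emph{the last $i$ coordinates of $v$ in
this basis vanish}. These equations are nested and involve no new
variables. Generic smoothness shows that they form a reduced regular
sequence, and a dimension count shows that no point of $W(a_r)$ is lost.
We use no statement proved in~\cite{BGHLMS}. Besides textbook facts we
need only \cite[Theorem~1]{GLS}, which is also the first step of the
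original proof \cite[Lemma~14]{BGHLMS}.

The ingredients have precedents. Nested equations for the polar
varieties of a hypersurface, where $p=1$, go back to~\cite{BGHM97}.
Transversality arguments for generic polar varieties are
classical~\cite{Piene,BGHM01}, and the auxiliary fiber in
Lemma~\ref{l:reduced} is a Lagrange system of the kind used
in~\cite{SS,EGS}. For us the multipliers occur only in a proof, so they
do not affect the degrees. Bordering a singular matrix to make it
invertible is familiar from numerical bifurcation theory (see,
e.g.,~\cite{GR}). Among later works, \cite{SSp} uses a variant of the
algorithm of~\cite{BGHLMS}, and \cite{HSSV} solves determinantal systems
by homotopy, at a cost governed by B\'ezout-type bounds instead of
$\delta$. We know of no earlier reduction of the theorem to one call of
the solver.

Section~\ref{s:geometry} contains the geometry and
Section~\ref{s:algorithms} the proof of the theorem. There we also point
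out that the worst-case estimate which accompanies the bound
$L(snd)^{O(1)}\delta^2$ in~\cite{BGHLMS} requires a restriction on $p$.
Section~\ref{s:applications} specializes the construction to polar
varieties.

\subsection{Notions and notations}

We write $X=(X_1\klk X_n)$ and denote complex affine $n$-space by
$\A^n$. Vectors are rows. For $S\subseteq\A^n$ and $g\in\C[X]$ we put
$S_g:=\{x\in S\mid g(x)\ne0\}$. A property holds for \emph{generic} $a$
if it holds on a nonempty Zariski open set of matrices $a$.

The \emph{degree} of a locally closed set $S$ is the sum of the degrees
of the irreducible components of its Zariski closure. The closure of
$S_g$ is the union of some of these components, so
\begin{equation}\label{eq:open}
\deg S_g\le\deg S.
\end{equation}
If $f_1\klk f_j$ have degree at most $e$, with $e\ge1$, the B\'ezout
inequality~\cite{Heintz} gives
\begin{equation}\label{eq:bezout}
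\deg\{f_1=0\klk f_j=0\}_g\le e^j.
\end{equation}

We call $f_1\klk f_k$ a \emph{reduced regular sequence outside of
$\{g=0\}$} if, for $1\le j\le k$, the polynomial $f_j$ is a
nonzerodivisor in $\C[X]_g/(f_1\klk f_{j-1})$ and the ring
$\C[X]_g/(f_1\klk f_j)$ is reduced. These rings are allowed to be zero.
The property is preserved when $g$ is replaced by a multiple of $g$.

We shall use two standard facts.
\begin{itemize}
\item \emph{Generic smoothness.} Let $Y$ be a smooth complex variety of
pure dimension $k$. The generic scheme-theoretic fiber of a morphism
$Y\to\A^l$ is empty or smooth of pure dimension $k-l$
(\cite[Corollary~III.10.7]{Hartshorne}, applied to each component).
\item For $1\le k\le m$, the $(k\times m)$-matrices with linearly
dependent rows form an irreducible variety of codimension $m-k+1$
\cite[Proposition~12.2]{Harris}.
\end{itemize}

\section{Degeneracy loci}\label{s:geometry}

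Let $n,d,p,r,s$ be positive integers with $q:=n-r\ge0$ and $s\ge p+r$.
Let $G_1\klk G_q$, $H$ and the entries of a $(p\times s)$-matrix $F$ be
polynomials of $\C[X]$ of degree at most $d$. Assume that $G_1\klk G_q$
is a reduced regular sequence outside of $\{H=0\}$ and that
\[
V:=\{G_1=0\klk G_q=0\}_H
\]
is smooth. Thus $V$ is empty or of pure dimension $r$, and its
coordinate ring is $\C[V]=\C[X]_H/(G_1\klk G_q)$. Put
$W:=\{x\in V\mid\rk F(x)=p\}$.

For $a\in\C^{(s-p)\times s}$ and $1\le i\le r$, let $a_i$ consist of the
first $s-p-i+1$ rows of $a$. As in~\cite{BGHLMS}, the $i$-th
\emph{degeneracy locus} is
\[
W(a_i):=\left\{x\in W\;\middle|\;
\rk\begin{bmatrix}F(x)\\a_i\end{bmatrix}<s-i+1\right\}.
\]

\subsection{Nested equations for the degeneracy loci}

Let $v$ be the first row of $a$, and let $a'$ be the (possibly empty)
matrix of its other rows. For a vector $c\in\C^s$ we form the
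$(s\times s)$-matrix
\[
M:=\begin{bmatrix}F\\a'\\c\end{bmatrix}
\qquad\text{and put}\qquad\Delta:=\det M.
\]
For $1\le i\le r$, let $B_i$ consist of the first $s-i$ rows of $M$.
This matrix depends on neither $v$ nor $c$. Its rows, together with $v$,
are exactly the rows of $F$ and $a_i$.

Let $D_i$ be the determinant of the matrix obtained from $M$ by
replacing the $i$-th row \emph{from the bottom} with $v$. The
polynomials $\Delta,D_1\klk D_r$ have degree at most $pd$. Wherever
$\Delta\neq0$, Cramer's rule reads
\begin{equation}\label{eq:cramer}
vM^{-1}=\Bigl(*\klk *,\frac{D_r}{\Delta}\klk\frac{D_1}{\Delta}\Bigr).
\end{equation}

\begin{lemma}\label{l:equations}
For all $a$, all $c$ and $1\le i\le r$ we have
\[
W(a_i)_\Delta=\{G_1=0\klk G_q=0,\ D_1=0\klk D_i=0\}_{H\Delta}.
\]
\end{lemma}

\begin{proof}
Both sides lie in $V_\Delta$. For $x\in V_\Delta$ the rows of $M(x)$
form a basis of $\C^s$. In particular $x\in W$, and the rows of $B_i(x)$
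are independent. Hence $x\in W(a_i)$ if and only if $v$ lies in their
span, that is, if and only if the last $i$ coordinates of $vM(x)^{-1}$
vanish. Now apply~\eqref{eq:cramer}.
\end{proof}

\begin{example}
Let $V$ be the sphere $\{X_1^2+X_2^2+X_3^2=1\}$, let $F:=X$, and let $a$
have generic rows $v,w$. Then
\[
\Delta=\det(X,w,c),\qquad D_1=\det(X,w,v),\qquad D_2=\det(X,v,c).
\]
The plane $\{D_1=0\}$ cuts out the conic $W(a_1)$. If $v,w,c$ are
independent, then $\{D_1=0,D_2=0\}$ is the line $\C v$. It meets $V$ in
the two points of $W(a_2)$, and $\Delta$ vanishes at neither of them.
\end{example}

\subsection{Dimension and reducedness}

\begin{lemma}\label{l:reduced}
For generic $a$ and every $c\in\C^s$, the polynomials
$G_1\klk G_q,D_1\klk D_r$ form a reduced regular sequence outside of
$\{H\Delta=0\}$.
\end{lemma}

\begin{proof}
For $1\le i\le r$ consider the morphism
\[
W\times\A^{s-i}\times\A^{(s-p-1)\times s}\longrightarrow
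\A^{(s-p)\times s},\qquad
(x,\lambda,a')\longmapsto
\begin{bmatrix}\lambda B_i(x)\\a'\end{bmatrix},
\]
where $B_i$ is formed from $F$ and $a'$. It does not involve $c$. Its
fiber over $a$ is the subscheme of $W\times\A^{s-i}$ defined by
$\lambda B_i(x)=v$. By generic smoothness, for generic $a$ and all $i$
this fiber is empty or smooth of pure dimension $r+(s-i)-s=r-i$. Fix
such an $a$, and let $c$ be arbitrary.

We have $\lambda B_i=(\lambda,0\klk0)M$. Over the open subset $V_\Delta$
of $W$ we may multiply the equations of the fiber by $M^{-1}$ without
changing the ideal they generate. They become
\[
(\lambda,0\klk0)=vM^{-1}.
\]
The first $s-i$ of these equations express $\lambda$ by regular
functions on $V_\Delta$. By~\eqref{eq:cramer}, the other ones are
$D_1=0\klk D_i=0$, up to units. Hence the part of the fiber over
$V_\Delta$ has the coordinate ring
\[
R_i:=\C[V]_\Delta/(D_1\klk D_i).
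\]
Consequently $R_i$ is zero, or reduced of pure dimension $r-i$. This
also holds for $R_0:=\C[V]_\Delta$.

For dimension reasons, $D_i$ therefore lies in no minimal prime of
$R_{i-1}$. Since $R_{i-1}$ is reduced, $D_i$ is a nonzerodivisor in it.
The conditions on $G_1\klk G_q$ hold by assumption.
\end{proof}

\subsection{One chart suffices}

\begin{lemma}\label{l:rank}
For generic $a$, the matrix $B_1(x)$ has rank $s-1$ at every point $x$
of $W(a_r)$.
\end{lemma}

\begin{proof}
Put $m:=s-p$ and consider the closed subset
\[
Z:=\{(x,a)\mid x\in W(a_r),\ \rk B_1(x)<s-1\}
\]
of $W\times\A^{m\times s}$. We bound the dimension of its fiber over a
fixed $x\in W$. Multiplying $F(x)$ and $a$ on the right by the same
invertible matrix, we may assume $F(x)=[\,I_p\ \ 0\,]$. Let $\bar a$ be
the square matrix formed by the last $m$ columns of $a$. The two
conditions defining $Z$ now say:
\begin{enumerate}
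\item[(i)] the first $m-r+1$ rows of $\bar a$ are dependent;
\item[(ii)] the last $m-1$ rows of $\bar a$ are dependent.
\end{enumerate}
Condition (i) defines an irreducible subvariety of $\A^{m\times s}$ of
codimension $r$. The matrix $\bar a=\operatorname{diag}(0,1\klk1)$
satisfies (i) but not (ii). So the fiber is empty or has codimension at
least $r+1$.

It follows that $\dim Z\le r+ms-(r+1)<ms$. A generic $a$ therefore lies
outside the closure of the projection of $Z$ to $\A^{m\times s}$.
\end{proof}

\begin{corollary}\label{c:chart}
Let $a$ be generic and let $\kappa:=8s(pd)^n$. If $c$ is drawn uniformly
from $\{1\klk\kappa\}^s$, then $W(a_r)_\Delta=W(a_r)$ with probability
at least $7/8$.
\end{corollary}

\begin{proof}
For each $x\in W(a_r)$, the value $\Delta(x)$ is a linear form in $c$,
and this form is nonzero by Lemma~\ref{l:rank}. Hence $W(a_r)$ is
covered by the $s$ sets $W(a_r)_\Delta$ obtained when $c$ runs through
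the standard basis of $\C^s$. By Lemmas~\ref{l:equations}
and~\ref{l:reduced} each of these sets is finite, and
by~\eqref{eq:bezout} it has at most $(pd)^n$ points. So $c$ has to avoid
at most $s(pd)^n$ hyperplanes, and it lies on a given one with
probability at most $1/\kappa$.
\end{proof}

\section{Algorithms}\label{s:algorithms}

\subsection{Notations and the Kronecker solver}

From now on the input polynomials and the matrix $a$ have rational
coefficients. Circuits are essentially division-free, that is, they
divide by nonzero constants only. Time is the number of arithmetic
operations and comparisons in $\Q$.

A \emph{geometric resolution} of a finite set $S\subset\A^n$ consists of
a separable polynomial $P\in\Q[T]$ and polynomials
$Q_1\klk Q_n\in\Q[T]$ of smaller degree, given by their coefficients,
such that
\[
S=\{(Q_1(t)\klk Q_n(t))\mid t\in\C,\ P(t)=0\}.
\]
The empty set is represented by $P=1$. The \emph{system degree}
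of~\cite{BGHLMS} is the maximum of the numbers
\[
\deg\{G_1=0\klk G_j=0\}_H\quad(1\le j\le q),\qquad
\deg W(a_i)\quad(1\le i\le r),
\]
for generic $a$.

\begin{theorem}[{\cite[Theorem~1]{GLS}}]\label{t:kronecker}
Let $f_1\klk f_n,g\in\Q[X]$ have degree at most $e$ and be given by a
circuit of size $\ell$. Suppose that $f_1\klk f_n$ is a reduced regular
sequence outside of $\{g=0\}$, and let $\eta\ge1$ satisfy
\[
\deg\{f_1=0\klk f_j=0\}_g\le\eta\qquad(1\le j\le n).
\]
A uniform bounded error probabilistic algorithm computes a geometric
resolution of $\{f_1=0\klk f_n=0\}_g$ in time
$n(n\ell+n^4)(e\eta)^2\log^{O(1)}(e\eta+2)$.
\end{theorem}

The unlucky random choices of this algorithm lie on a hypersurface of
\emph{a priori} bounded degree, so its error probability can be made
smaller than any fixed positive constant. This is the form in which the
theorem is used in~\cite[Section~4.2]{BGHLMS}. A self-contained
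correctness proof is given in~\cite{DL}, and a detailed analysis of the
random choices in~\cite{GHMPPP}. The solver may write its
parameterization with the denominator $P'$. Inverting $P'$ modulo $P$
converts it to the form above in time $O(n\eta^2)$.

\begin{remark}
Allowing the solution set to be empty adds nothing to
Theorem~\ref{t:kronecker}. Indeed, with a new variable $Y$, consider the
system
\[
Y(Y-1)=0,\quad (1-Y)f_j+YX_j=0\ \ (1\le j\le n),\quad (1-Y)g+Y\ne0.
\]
Its successive quotient rings are
$\C[X]_g/(f_1\klk f_j)\times\C[X]/(X_1\klk X_j)$, for $0\le j\le n$. So
it is a reduced regular sequence whose partial intersections are
nonempty and have degree at most $\eta+1$. Its solutions are the
original ones, with $Y=0$, and one point with $Y=1$. To remove that
point, replace $P$ by its greatest common divisor with the polynomial
that parameterizes $Y$, and reduce the $Q_j$ modulo the result.
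\end{remark}

\subsection{The main algorithm}

The input consists of the matrix $a$ and a circuit $\beta$ for
$G_1\klk G_q$, $H$ and the entries of $F$. The algorithm has three
steps.
\begin{enumerate}
\item Draw $c$ at random from $\{1\klk 8s(pd)^n\}^s$.
\item Extend $\beta$ to a circuit that also computes $D_1\klk D_r$ and
$H\Delta$.
\item Return the result of the algorithm of Theorem~\ref{t:kronecker} on
the system
\begin{equation}\label{eq:system}
G_1=0\klk G_q=0,\quad D_1=0\klk D_r=0,\quad H\Delta\ne0.
\end{equation}
\end{enumerate}

\begin{theorem}[{cf.~\cite[Theorem~18]{BGHLMS}}]\label{t:main}
Let $r=n-q$ and $s\ge p+r$. Let $G_1\klk G_q$, $H$ and the entries of
the $(p\times s)$-matrix $F$ be polynomials of $\Q[X]$ of degree at most
$d$, given by an essentially division-free circuit of size at most
$L$, where $L\ge1$. Assume that $G_1\klk G_q$ is a reduced regular
sequence outside of $\{H=0\}$, that $V=\{G_1=0\klk G_q=0\}_H$ is smooth,
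and that $\delta\ge1$ bounds the system degree. Let
$a\in\Q^{(s-p)\times s}$ be generic.

Then the uniform probabilistic algorithm above decides whether $W(a_r)$
is empty and, if it is not, computes a geometric resolution of it. Its
error probability is at most $1/4$ and its running time is at most
\[
L(snd)^{O(1)}\min\{\delta,(pd)^n\}^2\ \le\ L(snd)^{O(1)}\delta^2.
\]
\end{theorem}

\begin{proof}
The system~\eqref{eq:system} has $q+r=n$ equations. By
Lemma~\ref{l:reduced} they form a reduced regular sequence outside of
$\{H\Delta=0\}$, whichever $c$ was drawn. All its polynomials have
degree at most $e:=(p+1)d\le sd$. An $(s\times s)$-determinant is
computed without divisions in $O(s^4)$ operations~\cite{Berkowitz}, so
Step~2 produces a circuit of size $\ell=L+O(ns^4)$.

By Lemma~\ref{l:equations}, the partial intersections
of~\eqref{eq:system} are
\[
\{G_1=0\klk G_j=0\}_{H\Delta}\quad(1\le j\le q)
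\qquad\text{and}\qquad W(a_i)_\Delta\quad(1\le i\le r).
\]
By~\eqref{eq:open} and~\eqref{eq:bezout}, their degrees are at most
$\eta:=\min\{\delta,(pd)^n\}$. Since $\log(e\eta+2)=O(n\log(sd))$,
Theorem~\ref{t:kronecker} yields a geometric resolution of
$W(a_r)_\Delta$ within the stated time, with error probability at most
$1/8$. By Corollary~\ref{c:chart}, this set differs from $W(a_r)$ with
probability at most $1/8$. Emptiness is read off from $\deg P$.
\end{proof}

\subsection{The worst case}

In~\cite{BGHLMS} the bound $L(snd)^{O(1)}\delta^2$ is further estimated
by $(s(nd)^n)^{O(1)}$. It is understood there that $L$ is itself of at
most this order, as it is for densely represented polynomials.
Theorem~\ref{t:main} gives the worst-case bound
$L(snd)^{O(1)}(pd)^{2n}$. This implies their estimate whenever
$p\le(nd)^{O(1)}$, which covers the applications in~\cite{BGHLMS}. For
unrestricted $p$ no algorithm can meet that estimate, because the output
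may be too long.

\begin{example}
Let $V:=\A^n$, $d:=1$ and $s:=p+n$, and identify $\C^s$ with the space
of polynomials in $T$ of degree less than $s$. Put
$f_X:=T^n+X_1T^{n-1}+\cdots+X_n$, and let $F$ have the rows
$f_X,Tf_X\klk T^{p-1}f_X$. Then $W=\A^n$ and $L=O(s^2)$. The matrix
$a_n$ consists of the single row $v$, a generic polynomial of degree
$s-1$, and $x\in W(a_n)$ if and only if $f_x$ divides $v$. Hence
\[
\deg P=\#W(a_n)=\binom{s-1}{n}.
\]
Given a constant $C$, fix $n>C$. Then this number exceeds $(sn^n)^C$ for
all large $s$.
\end{example}

\section{Application to polar varieties}\label{s:applications}

Smoothness was used only in Lemma~\ref{l:reduced}, and only for $W$. So
Theorem~\ref{t:main} remains true if $V$ has singular points outside of
$W$. This also removes the hitting sequence from the application to real
solving in~\cite[Section~5.1]{BGHLMS}.

Let $G_1\klk G_p\in\Q[X]$, with $p<n$, be a reduced regular sequence of
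polynomials of degree at most $d$, given by a circuit of size $L$. Take
$q:=p$, $s:=n$ and $H:=1$. Let $F$ be the Jacobian matrix of
$G_1\klk G_p$, which has a circuit of size $Ln^{O(1)}$. Then $W$ is the
smooth locus of $V$, and $a_r$ is the single row $v$.

Suppose that $\Gamma:=V\cap\R^n$ is compact and contained in $W$. On
each connected component of $\Gamma$ the linear form defined by $v$
attains a maximum at some point $x$. At this point $v$ lies in the row
space of $F(x)$, so $x\in W(a_r)$. Thus, with bounded error probability,
solving the one system~\eqref{eq:system} produces a finite set that
meets every connected component of $\Gamma$. The time required is
$L(nd)^{O(1)}\delta^2$, where $\delta$ is the system degree of these
data.

\end{document}
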